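\documentclass[12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{keylem}[thm]{Key Lemma}
\newtheorem{prop}[thm]{Proposition}

\DeclareMathOperator\GL{GL}
\DeclareMathOperator\SL{SL}
\DeclareMathOperator\E{E}
\DeclareMathOperator\K{K}
\DeclareMathOperator\sr{sr}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\diag{diag}
\DeclareMathOperator\dlog{dlog}
\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\CC{\mathbb C}

\begin{document}

\begin{frontmatter}
\title{Width of powers in linear groups over commutative rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a commutative ring. We estimate the number of elementary
transvections needed to write a power $g^m$ of a matrix $g\in\E_n(R)$.
We show that:
\begin{itemize}
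\item
this number is at most $C(n)$ times the length of $g$, for all $m$ and $R$,
if transvections of size $2n+2$ are allowed; in the stable range size $n$ suffices;
\item
every solvable subgroup of $\SL_n(\Z[x_1,\dots,x_d])$, $n\ge d+3$, and of
$\SL_n(k[x])$, $k$ a field, $n\ge3$, has finite width;
\item
for every $m\ne0$ the set of $m$-th powers in $\SL_n(\CC[x])$ has infinite width.
\end{itemize}
The main step replaces two matrices that differ by a matrix of rank one with two
companion matrices, at a cost independent of the exponent.
\end{abstract}
\end{frontmatter}

\section*{Introduction}

This paper is concerned with the word length $\ell_n$ on the elementary group
$\E_n(R)$ of a commutative ring $R$, taken with respect to all elementary
transvections. We treat three questions:
\begin{itemize}
\item the width of the set of all powers of one matrix;
\item the width of solvable subgroups;
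\item the width of the set of all $m$-th powers.
\end{itemize}

Over a ring of algebraic integers the whole group $\E_n(R)$, $n\ge3$, has finite
width by a theorem of D.\,Carter and G.\,Keller~\cite{CK}. B.\,Nica~\cite{Nica}
proved the same for $\mathbb F_q[x]$. On the other hand,
W.~van der Kallen~\cite{vdK} showed that $\SL_3(\CC[x])$ has infinite width, and
R.\,K.\,Dennis and L.\,Vaserstein~\cite{DV} showed that its commutator width is
infinite as well. Commutators themselves are always short. Their length was bounded
by A.\,Sivatski and A.\,Stepanov~\cite{SS} for rings of finite dimension, and by
A.\,Stepanov~\cite{Step} uniformly for all commutative rings. R.\,Hazrat,
A.\,Stepanov, N.\,Vavilov and Z.\,Zhang~\cite{HSVZ} raised the problem of the width
of powers, asking whether powers with a suitable exponent are short too.

There are two variables in $g^m$. About the dependence on $m$, the strongest
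earlier result we know is due to M.\,Mimura~\cite{Mim}: for a Euclidean ring and
$n\ge6$ the stable commutator length vanishes on $\SL_n(R)$. Since commutators are
short, this means that $\ell_n(g^m)=o(m)$. We prove that the length does not grow
at all. For every commutative ring $R$, every $g\in\E_n(R)$ and every $m\in\Z$ we
have
$$
\ell_{2n+2}(g^m)\le C(n)\,\ell_n(g).
$$
If $n\ge\max(3,\sr R+1)$, where $\sr R$ is the stable rank, then $\ell_{2n+2}$ can
be replaced by $\ell_n$ (Theorem~\ref{main}). The same estimate holds in all simply
laced simply connected Chevalley groups of rank at least $2$ over principal ideal
domains (Theorem~\ref{chevalley}). In the stable range every cyclic subgroup of
$\E_n(R)$ is therefore bounded in every conjugation-invariant norm; see~\cite{BGKM}
for the study of this property in other groups. Another consequence is that the
matrices
$$
b^{-m}a^{-m}(ab)^m\qquad\text{and}\qquad[a,b]^m,\qquad a,b\in\SL_n(R),
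$$
have length in $\E_{4n+2}(R)$ bounded in terms of $n$ alone. This cannot be deduced
from the bound for commutators by a group identity, because in a free group the
commutator length of $[a,b]^m$ grows linearly~\cite{Cul}.

\smallskip
It is a well-known open question whether $\SL_n(\Z[x])$ and $\SL_n(\Q[x])$ have
finite width, see~\cite{vdK,Sha}. We do not decide it. We prove that every
virtually solvable subgroup of $\SL_n(R)$ has finite width if $R$ is a polynomial
ring over $\Z$ or over a field and $n\ge\max(3,\dim R+2)$
(Theorem~\ref{solvable}). The question is thus equivalent to one about the abstract
group: is it a product of finitely many solvable subgroups?

\smallskip
The dependence on $g$ is different. For every $r$ we exhibit $g\in\E_2(\CC[x])$
such that
$$
\ell_2(g)\le12r\qquad\text{and}\qquad\ell_N(g^m)\ge r/2
\quad\text{for all }N\ge2,\ m\ne0
$$
(Theorem~\ref{lower}). Hence the question of~\cite{HSVZ} has a negative answer for
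each exponent, and our upper bound is sharp up to the constant. This part is an
adaptation of van der Kallen's argument~\cite{vdK}; the main new result is the
upper bound.

\smallskip
The proof of the upper bound has three steps:
\begin{itemize}
\item
show that a generic polynomial in a companion matrix, of determinant $1$, has
finite order in $\K_1$;
\item
compare the powers of two matrices that differ by a matrix of rank one with the
powers of two companion matrices;
\item
pass from $1$ to $g$ one transvection at a time.
\end{itemize}
The Cayley--Hamilton theorem was used to handle powers of $2\times2$ matrices
in~\cite{CK}, see also~\cite{Mor}. Uniform length bounds were obtained by
specializing a generic element in~\cite{Step}, and by compactness
in~\cite{vdK,Mor}. We use both devices. The matrix $X$ of Section~\ref{keysec} is
the classical Krylov matrix. We do not know whether $\ell_n(g^m)$ is bounded below
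the stable range, for instance in $\SL_3(\Z[x])$.

\section{Notation}

\subsection*{Groups}
Identity matrices are denoted by $1$, the standard columns by $e_1,\dots,e_n$, and
the matrix units by $e_{ij}$. We put $[a,b]=aba^{-1}b^{-1}$. A \emph{transvection}
always means a matrix $t_{ij}(r)=1+re_{ij}$ with $i\ne j$. The transvections
generate $\E_n(R)$.

For $N\ge n$ we regard $\GL_n(R)$ as a subgroup of $\GL_N(R)$ via
$g\mapsto\diag(g,1)$. Then $\ell_N(g)$ is the least number of $N\times N$
transvections with product $g$, and $\ell_N(g)=\infty$ if $g\notin\E_N(R)$. This
function is subadditive, is invariant under inversion, and does not increase under
ring homomorphisms or when $N$ grows. The \emph{width} of a subset of $\E_n(R)$ is
the supremum of $\ell_n$ on it.

The abelian group $\K_1(R)=\bigcup_N\GL_N(R)\big/\bigcup_N\E_N(R)$ is written
additively, and $[g]$ is the class of $g$. The class of a block triangular matrix
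is the sum of the classes of its diagonal blocks.

\subsection*{Rings}
All rings are commutative and unital. We write $\sr R\le s$ if for every unimodular
row $(r_0,\dots,r_s)$ there are $u_i\in R$ such that
$(r_1+u_1r_0,\dots,r_s+u_sr_0)$ is unimodular. This condition passes to arbitrary
direct products of rings. Products are related to length as follows.

\begin{lem}\label{product}
Let $P=\prod_iR_i$ and $y=(y_i)\in\GL_N(P)$. Then $y\in\E_N(P)$ if and only if the
numbers $\ell_N(y_i)$ are bounded.
\end{lem}

\begin{proof}
Clearly $\ell_N(y_i)\le\ell_N(y)$. Conversely, let $\ell_N(y_i)\le L$ for all $i$.
List all off-diagonal positions and repeat the list $L$ times. Allowing zero
parameters, we can write every $y_i$ as a product of transvections in exactly these
positions. Together these factorizations give one over $P$.
\end{proof}

The same proof applies to root elements in a Chevalley group.

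\section{Stability}

We need the lemmas of Whitehead and Vaserstein~\cite{Vas} with a count of factors.

\begin{lem}\label{whitehead}
Let $X$ and $Z$ be $n\times n$ matrices over $R$ such that $1+XZ$ is invertible.
Then $1+ZX$ is invertible, has the same determinant as $1+XZ$, and
$$
\ell_{2n}\bigl((1+XZ)(1+ZX)^{-1}\bigr)\le8n^2.
$$
Moreover, $\ell_{2n}\bigl(\diag(y,y^{-1})\bigr)\le4n^2$ for all $y\in\GL_n(R)$.
\end{lem}

\begin{proof}
Put $y=1+XZ$ and $y'=1+ZX$. The matrix $1-Zy^{-1}X$ is inverse to $y'$, and
$$
\begin{pmatrix}y&0\\0&y'^{-1}\end{pmatrix}=
\begin{pmatrix}1&0\\-Zy^{-1}&1\end{pmatrix}
\begin{pmatrix}1&X\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\Z&1\end{pmatrix}
\begin{pmatrix}1&-y^{-1}X\\0&1\end{pmatrix}.
$$
Each factor on the right is a product of $n^2$ transvections, so $\det y=\det y'$.
The case $X=y-1$, $Z=1$ gives the last assertion. It remains to note that
$\diag(yy'^{-1},1)=\diag(y,y'^{-1})\diag(y'^{-1},y')$.
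\end{proof}

The next statement collects three classical theorems, due to H.\,Bass~\cite{Bass},
L.\,Vaserstein~\cite{Vas}, and H.\,Bass, A.\,Heller and R.\,Swan~\cite{BHS},
respectively.

\begin{thm}\label{classical}
\begin{enumerate}
\item If $R$ is Noetherian of Krull dimension $d$, then $\sr R\le d+1$.
\item If $n\ge\max(3,\sr R+1)$, $g\in\GL_n(R)$ and $[g]=0$ in $\K_1(R)$, then
$g\in\E_n(R)$.
\item If $R$ is regular Noetherian, then $\K_1(R)\to\K_1(R[x_1,\dots,x_d])$ is an
isomorphism.
\end{enumerate}
\end{thm}

The second assertion is automatically uniform.

\begin{lem}\label{descent}
Given $N\ge n\ge3$ and $L$, there is a number $L'$ with the following property. If
$\sr R\le n-1$, $y\in\GL_n(R)$ and $\ell_N(y)\le L$, then $\ell_n(y)\le L'$.
\end{lem}

\begin{proof}
Otherwise there are such rings $R_i$ and matrices $y_i$ with $\ell_N(y_i)\le L$ and
$\ell_n(y_i)\ge i$. Put $P=\prod R_i$. Then $\sr P\le n-1$, and $(y_i)\in\E_N(P)$
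by Lemma~\ref{product}. By Theorem~\ref{classical}(2) we get $(y_i)\in\E_n(P)$,
which contradicts Lemma~\ref{product}.
\end{proof}

\section{Companion matrices}

In this section and the next one, $n\ge2$ is fixed and $N=2n+2$.

Let $\chi=z^n+\chi_{n-1}z^{n-1}+\dots+\chi_0\in R[z]$. Its \emph{companion matrix}
$c$ is the matrix of multiplication by $z$ on $R[z]/(\chi)$ in the basis
$1,z,\dots,z^{n-1}$. Thus $ce_i=e_{i+1}$ for $i<n$, and $\det c=(-1)^n\chi_0$.

\begin{lem}\label{torsion}
Let $f\in R[z]$ satisfy $\det f(c)=1$. Then $n!\,[f(c)]=0$ in $\K_1(R)$.
\end{lem}

\begin{proof}
Adjoining roots one at a time, we get an $R$-algebra $S$, free of rank $n!$, over
which $\chi=(z-z_1)\cdots(z-z_n)$. The polynomials $(z-z_1)\cdots(z-z_j)$,
$0\le j<n$, form a basis of $S[z]/(\chi)$ in which multiplication by $z$ is
triangular. So $f(c)$ is conjugate over $S$ to a triangular matrix of
determinant~$1$, and its class in $\K_1(S)$ is zero.

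The regular representation of $S$ gives homomorphisms
$\GL_k(S)\to\GL_{k\cdot n!}(R)$. They send transvections to products of
transvections. They send a matrix with entries in $R$ to a conjugate of the direct
sum of $n!$ copies of it. Hence $n!\,[f(c)]=0$.
\end{proof}

All powers of $c$ are polynomials in $c$ of degree less than $n$. So one generic
element serves for all exponents.

\begin{prop}\label{companion}
There is a constant $C_0=C_0(n)$ such that $\ell_N(c^m)\le C_0$ for every ring $R$,
every companion matrix $c\in\SL_n(R)$ and every $m\in\Z$.
\end{prop}

\begin{proof}
Take a monic polynomial of degree $n$ and a polynomial $\tilde f$ of degree $n-1$
whose $2n$ coefficients are independent variables. Let $\tilde c$ be the companion
matrix of the first one. Let $B$ be the quotient of the polynomial ring over $\Z$ in
these variables by the nonzero element $\det\tilde f(\tilde c)-1$. Then
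$\dim B\le2n$, so $\sr B\le N-1$. By Lemma~\ref{torsion} and
Theorem~\ref{classical}(2), the matrix $\tilde f(\tilde c)^{n!}$ lies in $\E_N(B)$.
Let $L$ be its length.

Now let $c\in\SL_n(R)$ be the companion matrix of $\chi$, and write $m=n!\,q+r$
with $0\le r<n!$. Since $\chi_0=(-1)^n$, the element $z$ is invertible in
$R[z]/(\chi)$. Hence $c^q=f(c)$ for some $f$ of degree less than $n$, whatever the
sign of $q$. The coefficients of $\chi$ and $f$ define a homomorphism $B\to R$
taking $\tilde f(\tilde c)$ to $c^q$. Therefore $\ell_N(c^{n!\,q})\le L$.

Finally, $n-1$ column operations turn $c$ into the companion matrix of
$z^n+(-1)^n$, a fixed element of $\SL_n(\Z)=\E_n(\Z)$. So $\ell_n(c^r)$ is bounded
in terms of $n$.
\end{proof}

\section{Key lemma}\label{keysec}

A matrix over a ring need not be conjugate to a companion matrix. However, each
column vector gives a map intertwining the two. This map need not be invertible,
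and the next lemma does not require it to be.

\begin{lem}\label{intertwine}
Let $a,c\in\GL_n(R)$, and let $X,Y$ be $n\times n$ matrices with $aX=Xc$. Put
$$
a'=a+XY,\qquad c'=c+YX.
$$
Then for every $m\ge0$ there is a matrix $Z$ such that
$$
a^{-m}a'^m=1+XZ,\qquad c^{-m}c'^m=1+ZX.
$$
\end{lem}

\begin{proof}
We have $a'X=Xc+XYX=Xc'$. Put $D=\sum c^iYa'^j$, where this sum and those below run
over $i,j\ge0$ with $i+j=m-1$. Then
\begin{align*}
a'^m-a^m&=\sum a^i(a'-a)a'^j=\sum a^iXYa'^j=XD,\\
c'^m-c^m&=\sum c^i(c'-c)c'^j=\sum c^iYXc'^j=DX.
\end{align*}
Since $a^{-m}X=Xc^{-m}$, we can take $Z=c^{-m}D$.
\end{proof}

\begin{keylem}\label{key}
There is a constant $C=C(n)$ with the following property. Let $a,a'\in\SL_n(R)$,
and suppose that $a'=a+uv$ for a column $u$ and a row $v$. Then
$\ell_N(a^{-m}a'^m)\le C$ for all $m\in\Z$.
\end{keylem}

\begin{proof}
The inverses satisfy the same hypothesis, because
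$a'^{-1}=a^{-1}-(a^{-1}u)(va'^{-1})$. So we may assume that $m\ge0$.

Let $c\in\SL_n(R)$ be the companion matrix of the characteristic polynomial of $a$.
Put
$$
X=(u,\,au,\,\dots,\,a^{n-1}u),\qquad Y=e_1v,\qquad c'=c+YX.
$$
The Cayley--Hamilton theorem gives $aX=Xc$, and $XY=uv$. Thus
Lemma~\ref{intertwine} applies. Its case $m=1$, with Lemma~\ref{whitehead}, shows
that $\det c'=1$. For general $m$ the two lemmas give
\begin{equation}\label{compare}
\ell_N(a^{-m}a'^m)\le8n^2+\ell_N(c^{-m})+\ell_N(c'^m).
\end{equation}

The matrix $c'$ differs from $c$ only in the first row. It therefore has ones on
the subdiagonal and zeros below it. Hence
$$
w=(e_1,\,c'e_1,\,\dots,\,c'^{\,n-1}e_1)
$$
is upper unitriangular, and $\ell_n(w)\le n(n-1)/2$. By the Cayley--Hamilton
theorem, $w^{-1}c'w$ is a companion matrix, and its determinant is $1$.
Proposition~\ref{companion} now bounds the right-hand side of~\eqref{compare} by
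$8n^2+2C_0+n(n-1)$.
\end{proof}

\section{Width of powers}

\begin{thm}\label{main}
For every $n\ge2$ there are constants $C$ and $C'$, depending only on $n$, such that
for every ring $R$ and all $a\in\SL_n(R)$, $g\in\E_n(R)$, $m\in\Z$ we have
$$
\ell_{2n+2}\bigl(a^{-m}(ag)^m\bigr)\le C\,\ell_n(g).
$$
If $n\ge\max(3,\sr R+1)$, then also
$$
\ell_n\bigl(a^{-m}(ag)^m\bigr)\le C'\,\ell_n(g).
$$
In particular, these bounds hold for $g^m$.
\end{thm}

\begin{proof}
Write $g=t_1\cdots t_L$ with $L=\ell_n(g)$ transvections, and put
$a_k=at_1\cdots t_k$. If $t_k=t_{ij}(r)$, then
$a_k=a_{k-1}+(a_{k-1}e_i)(re_j^T)$. So Key Lemma~\ref{key} applies to each factor
of
$$
a^{-m}(ag)^m=(a_0^{-m}a_1^m)(a_1^{-m}a_2^m)\cdots(a_{L-1}^{-m}a_L^m).
$$
This gives the first bound. For the second, apply Lemma~\ref{descent} to each
factor separately.
\end{proof}

\begin{cor}\label{hall}
For $a,b\in\SL_n(R)$ and $m\in\Z$, the length $\ell_{4n+2}$ of
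$b^{-m}a^{-m}(ab)^m$ and of $[a,b]^m$ is bounded in terms of $n$ alone. If
$n\ge\max(3,\sr R+1)$, the same holds for $\ell_n$.
\end{cor}

\begin{proof}
We have $\diag(ab,1)=\diag(a,b)\diag(b,b^{-1})$. By Lemma~\ref{whitehead} and the
theorem in size $2n$, the matrix $\diag\bigl(a^{-m}(ab)^m,b^{-m}\bigr)$ has bounded
length. Multiplying it on the left by $\diag(b^{-m},b^m)$ gives the first claim.
Next,
$$
\diag([a,b],1)=\diag(a,a^{-1})\diag(b,b^{-1})\diag\bigl((ba)^{-1},ba\bigr)
$$
has length at most $12n^2$, so the theorem bounds the length of its powers. The
last assertion follows from Lemma~\ref{descent}.
\end{proof}

\begin{cor}\label{norms}
If $n\ge\max(3,\sr R+1)$, then every conjugation-invariant norm on $\E_n(R)$ is
bounded on every cyclic subgroup.
\end{cor}

\begin{proof}
Since $t_{ij}(r)=[t_{ik}(1),t_{kj}(r)]$ for distinct $i,j,k$, we have
$\|t_{ij}(r)\|\le2\|t_{ik}(1)\|$. So the norm is at most a constant multiple
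of~$\ell_n$.
\end{proof}

Let $P=\prod_iR_i$. For a family of group elements $a=(a_i)$ and a family of
integers $\mu=(m_i)$, put $a^\mu=(a_i^{m_i})$.

\begin{cor}\label{module}
If $a,a'\in\SL_n(P)$ and $[a]=[a']$ in $\K_1(P)$, then $[a^\mu]=[a'^\mu]$.
\end{cor}

\begin{proof}
After enlarging $n$ we have $a'=ag$ with $g\in\E_n(P)$. Apply Theorem~\ref{main}
in each $R_i$ and use Lemma~\ref{product}.
\end{proof}

\section{Chevalley groups}

Let $\Phi$ be an irreducible simply laced root system of rank $l\ge2$. Let $G$ be
the simply connected Chevalley group scheme of type $\Phi$, and let $E(\Phi,R)$ be
the subgroup of $G(R)$ generated by the root elements $x_\alpha(r)$. We write
$\ell_\Phi$ for the length in these generators. By a theorem of
G.\,Taddei~\cite{Tad}, $E(\Phi,R)$ is normal in $G(R)$ for every ring $R$.

Each root $\alpha$ gives a homomorphism $\iota_\alpha\colon\SL_2\to G$. Fix one of
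them and call it $\iota$. Since every root lies in a subsystem of type $A_2$, the map
$\iota$ extends to a homomorphism $\SL_3\to G$ taking transvections to root
elements. Let $\rho\colon G\to\SL_M$ be the adjoint representation in a Chevalley
basis. Each $\rho(x_\alpha(r))$ is unitriangular for a suitable ordering of the
basis, so $\rho$ maps $E(\Phi,R)$ into $\E_M(R)$.

\begin{lem}\label{index}
There is an integer $d>0$ such that $[\rho\iota(h)]=d\,[h]$ in $\K_1(R)$ for all
rings $R$ and all $h\in\SL_2(R)$.
\end{lem}

\begin{proof}
For a representation $V$ of $\SL_2$ on a free $\Z$-module of finite rank, let
$\partial V\in\K_1(R)$ be the class of $h$ acting on $V\otimes R$. The map
$\partial$ is additive in exact sequences. From
$h\otimes h=(h\otimes1)(1\otimes h)$ we get
$$
\partial(V\otimes W)=(\operatorname{rk}W)\,\partial V+(\operatorname{rk}V)\,\partial W.
$$
By~\cite{Ser}, characters identify the Grothendieck ring of these representations
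with the polynomial ring over $\Z$ in the standard representation. Write the
character of $\rho\iota$ as $\sum_j\lambda^{k_j}=p(\lambda+\lambda^{-1})$ with
$p\in\Z[z]$. The product rule gives $[\rho\iota(h)]=p'(2)[h]$. Putting
$\lambda=e^s$ and differentiating twice at $s=0$, we find $2p'(2)=\sum k_j^2>0$.
\end{proof}

\begin{lem}\label{kernel}
Let $P$ be a product of principal ideal domains. Then $G(P)/E(\Phi,P)$ is abelian.
If $y\in G(P)$ and $[\rho(y)]=0$, then $y^d\in E(\Phi,P)$.
\end{lem}

\begin{proof}
We first recall a standard decomposition, cf.~\cite[\S8]{Ste}. Let $R$ be a
principal ideal domain with fraction field $F$, and let $B$ be the standard Borel
subgroup of $G$. Suppose that $g\in G(R)$ lies in the Bruhat cell $B(F)wB(F)$, where
$w=s_\alpha w'$, the root $\alpha$ is simple, and $w'$ is shorter than $w$. Then
$\iota_\alpha(h)^{-1}g\in B(F)w'B(F)$ for some $h\in\SL_2(F)$. This property
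survives multiplication of $h$ on the right by an upper triangular matrix. As
$\SL_2(R)$ is transitive on $\mathbb P^1(F)$, we can take $h\in\SL_2(R)$. After at
most $|\Phi^+|$ steps we reach $B(R)$. Hence $g$ is a product of at most
$2|\Phi^+|+l$ elements of the groups $\iota_\alpha(\SL_2(R))$, $\alpha\in\Phi$.

These groups are conjugate to $\iota(\SL_2(R))$ by elements of a fixed finite
subset of $E(\Phi,\Z)$. A family of elements of this subset lies in $E(\Phi,P)$. It
follows that $\iota$ maps $\SL_2(P)$ onto $G(P)/E(\Phi,P)$.

Since $\sr P\le2$, a matrix $h\in\SL_2(P)$ with $[h]=0$ lies in $\E_3(P)$, and then
$\iota(h)\in E(\Phi,P)$. This applies to commutators, so the quotient is abelian.
If $y$ is congruent to $\iota(h)$ and $[\rho(y)]=0$, it applies to $h^d$ by
Lemma~\ref{index}.
\end{proof}

\begin{thm}\label{chevalley}
There is a constant $C_\Phi$ such that $\ell_\Phi(g^m)\le C_\Phi\,\ell_\Phi(g)$ for
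every principal ideal domain $R$, every $g\in E(\Phi,R)$ and every $m\in\Z$.
\end{thm}

\begin{proof}
As in Theorem~\ref{main}, it suffices to bound
$\ell_\Phi\bigl(a^{-m}(ab)^m\bigr)$ for $a\in G(R)$ and a root element $b$. Suppose
that these lengths tend to infinity along a sequence $(R_i,a_i,b_i,m_i)$. Passing to
a subsequence, we may assume that $m_i=dq_i+r$ with $r$ fixed. Put
$$
P=\prod R_i,\quad a=(a_i),\quad a'=(a_ib_i),\quad \mu=(m_i),\quad\kappa=(q_i).
$$
Then $a\equiv a'$ modulo $E(\Phi,P)$, so $[\rho(a)]=[\rho(a')]$. By
Corollary~\ref{module}, the element $y=a^{-\kappa}a'^\kappa$ satisfies
$[\rho(y)]=0$. Lemma~\ref{kernel} gives
$$
a^{-\mu}a'^\mu\equiv y^d\,a^{-r}a'^r\equiv1\pmod{E(\Phi,P)}.
$$
So the components of $a^{-\mu}a'^\mu$ have bounded length, a contradiction.
\end{proof}

\section{Solvable subgroups}

In this section $A$ is $\Z$ or a field, $R=A[x_1,\dots,x_d]$, and
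$n\ge\max(3,\dim R+2)$. By Theorem~\ref{classical} we have $\sr R\le n-1$ and
$\SL_n(R)=\E_n(R)$. The group $\SL_n(A)$ has finite width, by Gaussian elimination
if $A$ is a field and by~\cite{CK} if $A=\Z$.

\begin{thm}\label{solvable}
Every virtually solvable subgroup $\Gamma$ of $\SL_n(R)$ has finite width.
\end{thm}

\begin{proof}
Let $F$ be the fraction field of $R$. We may pass to a subgroup of finite index. So
by the Lie--Kolchin theorem we may assume that $\Gamma$ is triangular in some basis
over a finite extension $F'$ of $F$. Below, the words ``triangular'' and
``diagonal'' refer to this basis. Let $A'$ be the integral closure of $A$ in $F'$.
It is a finitely generated $A$-module, and $A'\cap R=A$.

Let $O\subset F$ be the valuation ring of rational functions of total degree at
most $0$. Its valuation has finitely many extensions to $F'$, each with cyclic value
group. Applying them to the diagonal entries gives a homomorphism from $\Gamma$ to a
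finitely generated abelian group. Let $\Gamma_1$ be its kernel. Then
$$
\Gamma=\langle\gamma_1\rangle\cdots\langle\gamma_k\rangle\,\Gamma_1
$$
for some $\gamma_1,\dots,\gamma_k\in\Gamma$. The cyclic factors have finite width
by Theorem~\ref{main}. It remains to treat $\Gamma_1$.

A diagonal entry of an element of $\Gamma_1$ is integral over $R$, being an
eigenvalue. It is integral over $O$, since it lies in all valuation rings of $F'$
above $O$. Both rings are integrally closed, so its minimal polynomial over $F$ has
coefficients in $R\cap O=A$. Thus the entry lies in $A'$.

Let $\mathfrak m$ be the $A$-module of triangular matrices in $M_n(R)$ with diagonal
entries in $A'$. Let $\mathfrak n\subset\mathfrak m$ be the $R$-module of those with
zero diagonal. Choose finitely many $b_i\in\mathfrak m$ generating
$\mathfrak m/\mathfrak n\subset A'^n$ over $A$, and finitely many $u_j$ generating
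$\mathfrak n$ over $R$. With new variables $s_i$ and $t_j$, put
$$
y=\sum s_ib_i+\sum t_ju_j.
$$
The determinant $\delta$ of $y$ is the product of its diagonal entries. So it is a
polynomial in the $s_i$ alone, with coefficients in $A'\cap R=A$. It is nonzero
because $1\in\mathfrak m$. The ring $D=A[s][\delta^{-1}]$ is regular, and
$y\in\GL_n(D[x,t])$. Let $y_0\in\GL_n(D)$ be the value of $y$ at $x=0$, $t=0$. By
Theorem~\ref{classical}(3), $L=\ell_M(y_0^{-1}y)$ is finite for some $M\ge n$.

Write $\gamma\in\Gamma_1$ as $\sum\alpha_ib_i+\sum r_ju_j$ with $\alpha_i\in A$ and
$r_j\in R$. Then $\delta(\alpha)=\det\gamma=1$. So $s_i\mapsto\alpha_i$,
$t_j\mapsto r_j$ defines a homomorphism of $R$-algebras $D[x,t]\to R$. It takes $y$
to $\gamma$ and $y_0$ to some $\gamma_0\in\SL_n(A)$. Hence
$\ell_M(\gamma_0^{-1}\gamma)\le L$. By Lemma~\ref{descent},
$\ell_n(\gamma_0^{-1}\gamma)$ is bounded independently of $\gamma$, and so is
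$\ell_n(\gamma)$.
\end{proof}

\begin{cor}
The following conditions on $\SL_n(R)$ are equivalent:
\begin{enumerate}
\item it has finite width;
\item it is a product of finitely many abelian subgroups;
\item it is a product of finitely many virtually solvable subgroups.
\end{enumerate}
In characteristic $0$ one may replace ``virtually solvable'' by ``amenable''.
\end{cor}

\begin{proof}
The subgroups $t_{ij}(R)$ are abelian, so (1) implies (2). Clearly (2) implies (3),
and (3) implies (1) by the theorem. An amenable linear group in characteristic $0$
is virtually solvable by the Tits alternative~\cite{Tits}.
\end{proof}

\section{Lower bounds}

Following van der Kallen~\cite{vdK}, we use polynomial loops built from Steinberg
symbols with independent entries. We detect them by a de Rham class, since a
nonzero power of this class stays nonzero when the class is multiplied by $m$. All
differential forms are taken over $\Q$.

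Let $w=(t_1,\dots,t_L)$ be a word in transvections over a $\Q$-algebra, with
partial products $g_j=t_1\cdots t_j$ and value $g=g_L$. Put
$$
\beta(w)=\sum_{j=1}^L\tr\bigl(g_{j-1}^{-1}dg_{j-1}\wedge dt_j\,t_j^{-1}\bigr).
$$
This $2$-form does not change when the size of the matrices is enlarged.

\begin{lem}\label{forms}
\begin{enumerate}
\item The form $\beta(w)$ is a sum of $L$ products of two $1$-forms.
\item If $w'$ has value $g'$, then
$\beta(ww')=\beta(w)+\beta(w')+\tr(g^{-1}dg\wedge dg'\,g'^{-1})$.
\item $d\beta(w)=-\frac13\tr\bigl((g^{-1}dg)^3\bigr)$.
\end{enumerate}
\end{lem}

\begin{proof}
For $t=t_{ik}(r)$ we have $dt\,t^{-1}=e_{ik}\,dr$, which gives (1). Assertion (2)
follows from the identities
$$
(gh)^{-1}d(gh)=h^{-1}(g^{-1}dg)h+h^{-1}dh,\qquad
dg'\,g'^{-1}=\sum_jg'_{j-1}\bigl(dt'_j\,t_j'^{-1}\bigr)g_{j-1}'^{-1}.
$$
For (3), put $\xi=g_{j-1}^{-1}dg_{j-1}$ and $\eta=dt_j\,t_j^{-1}$. Then
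$d\xi=-\xi^2$, $d\eta=\eta^2=0$, and $g_j^{-1}dg_j=t_j^{-1}(\xi+\eta)t_j$. Hence
$$
\tr\bigl((g_j^{-1}dg_j)^3\bigr)-\tr(\xi^3)=3\tr(\xi^2\eta)=-3\,d\tr(\xi\eta).
$$
Now sum over $j$.
\end{proof}

\begin{lem}\label{nonexact}
If $y_1,\dots,y_k\in\CC$ are algebraically independent, then the form
$\dlog y_1\wedge\dots\wedge\dlog y_k\in\Omega^k_{\CC/\Q}$ is not exact.
\end{lem}

\begin{proof}
Otherwise it is exact over a finite extension of a rational function field
$F=\Q(y_1,\dots,y_s)$, $s\ge k$. Taking the trace, we see that it is exact over
$F$. Use the basis of products of the forms $\dlog y_i$. In this basis every
coefficient of an exact form is a sum of terms $\pm y_i\,\partial f/\partial y_i$.
The constant term of such a sum in $\Q((y_1))\cdots((y_s))$ is zero, so the sum is
not equal to~$1$.
\end{proof}

\begin{thm}\label{lower}
For every $r\ge1$ there is $g\in\E_2(\CC[x])$ such that $\ell_2(g)\le12r$ and
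$\ell_N(g^m)\ge r/2$ for all $N\ge2$ and $m\ne0$.
\end{thm}

\begin{proof}
Let $w$ be a word over $\CC[x]$ whose value equals $1$ at $x=0$ and at $x=1$. By
Lemma~\ref{forms}(3), the specializations of $\beta(w)$ at these points are closed.
Let $\gamma(w)$ be the class of
$$
\beta(w)|_{x=1}-\beta(w)|_{x=0}
$$
in the de Rham cohomology ring of $\CC$ over $\Q$. If $w'$ has the same value as
$w$, then $\beta(w)-\beta(w')$ is closed. By the polynomial Poincar\'e lemma its two
specializations differ by an exact form, so $\gamma(w)=\gamma(w')$. If $w$ has
length $L$, then $\gamma(w)^{2L+1}=0$ by Lemma~\ref{forms}(1).

For $a\in\CC^*$, the proof of Lemma~\ref{whitehead} gives a word $h(a)$ of
length $4$ over $\Q(a)$ with value $\diag(a,a^{-1})$. We have $\beta(h(a))=0$,
because $\Omega^2_{\Q(a)/\Q}=0$. The word $h(a)h(b)h(a^{-1}b^{-1})$ has value $1$,
and by Lemma~\ref{forms}(2) its form $\beta$ is $2\dlog a\wedge\dlog b$.

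Choose algebraically independent $a_1,b_1,\dots,a_r,b_r\in\CC$ and concatenate the
corresponding $r$ words. Multiply the parameter of every transvection by $x$. We
get a word $w$ of length $12r$ whose value $g$ equals $1$ at $x=0$ and at $x=1$. For
$m>0$, Lemma~\ref{forms}(2) shows that $\gamma(w^m)$ is the class of
$$
2m\sum_{i=1}^r\dlog a_i\wedge\dlog b_i.
$$
Its $r$-th power is nonzero by Lemma~\ref{nonexact}. Hence every word of length $L$
with value $g^m$ satisfies $2L\ge r$. The case $m<0$ follows by inversion.
\end{proof}

This determines the words whose values are short over all rings.

\begin{cor}
Let $n\ge3$, and let $v$ be an element of a free group. The set of values of $v$ on
$\E_n(R)$ has finite width for every ring $R$ if and only if $v$ lies in the
commutator subgroup of the free group.
\end{cor}

\begin{proof}
By~\cite{Step}, the length $\ell_n([a,b])$ for $a\in\SL_n(R)$ and $b\in\E_n(R)$ is
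bounded in terms of $n$. This gives one implication. If $v$ is not in the commutator
subgroup, then some letter has exponent sum $m\ne0$ in $v$. All $m$-th powers are
then values of $v$, and Theorem~\ref{lower} applies.
\end{proof}

\end{document}
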